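\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cons}{\operatorname{Cons}}
\newcommand{\Wloc}{W^s_{\mathrm{loc}}(F_*)}

\begin{document}

\title[Rigidity by Cauchy estimates]{Rigidity of area-preserving period doubling Cantor sets by Cauchy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaidashev, Johnson and Martens showed that the period doubling Cantor sets of area-preserving maps in the Eckmann-Koch-Wittwer universality class are $C^{1+\alpha}$-conjugate. We give a short proof of their theorem, with the same exponents and from the same computer-assisted bounds on renormalization. The approximate conjugations are holomorphic on complex neighborhoods of the Cantor set of known width. One estimate in the supremum norm then implies, by Cauchy's inequalities, that their limit is smooth.
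\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cascade of period doubling bifurcations ends in a map with an invariant Cantor set, on which the map acts as the dyadic adding machine. Any two such Cantor sets are therefore topologically conjugate. Feigenbaum \cite{F} and Coullet and Tresser \cite{TC} found that for interval maps they also share their small scale geometry, and explained this by the convergence of renormalization to a fixed point. The strongest form of this phenomenon is {\it rigidity}: the conjugation between the Cantor sets is smooth.

In dimension two, convergence of renormalization does not guarantee rigidity. For strongly dissipative H\'enon-like maps the average Jacobian is an obstruction, see \cite{CLM}. The Jacobian Rigidity Conjecture of \cite{GJM} predicts that there is no other.

\bigskip

Area-preserving maps have their own renormalization fixed point. Its existence and hyperbolicity were established, with the help of a computer, by Eckmann, Koch and Wittwer \cite{EKW}. Gaidashev and Johnson \cite{GJ1} constructed the Cantor sets of the maps in its stable manifold, and obtained bi-Lipschitz conjugations on a submanifold of finite codimension. Using the sharper bounds of \cite{GJ2}, Gaidashev, Johnson and Martens \cite{GJM} proved the following, see Theorem \ref{rigthm} for the precise statement.

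\bigskip

\noindent
{\bf Rigidity Theorem.} {\it If the renormalizations of an area-preserving map converge to the Eckmann-Koch-Wittwer fixed point, then its Cantor set is $C^{1+\alpha}$-conjugate to that of the fixed point, with $\alpha=0.237$.}

\bigskip

The only proof we know of is the one in \cite{GJM}, which is quoted in the later studies \cite{St,GL} of these Cantor sets. It obtains the conjugation as a limit of maps $h_n$ and runs four inductions: on the values of $h_n$, on their derivatives, on their Taylor remainders, and on the H\"older constants of the derivatives. The last two close only because certain distortion terms cancel.

The purpose of this paper is to show that the estimate on the values is enough, provided it is made in $\C^2$. Let $\theta_1<\theta_2$ bound the contraction rates of the rescalings, and let $\nu$ be the rate at which the renormalizations of two maps approach each other. At the $n^{th}$ scale the correction to the approximate conjugation has size about $(\theta_2\nu)^n$, and it is holomorphic on a neighborhood of the Cantor set of width about $\theta_1^n$. A sum of such corrections is $C^{1+\alpha}$ as soon as
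$$
\theta_2\nu<\theta_1^{1+\alpha}.
$$
This is exactly the condition of \cite{GJM}. The three other inductions, the cancellations, and the distortion lemmas behind them are not needed.

\bigskip

The maps $h_n$, the real version of the estimate on their values, and the idea of treating the slowest stable direction as a coordinate change are taken from \cite{GJM}. The principle that the speed of renormalization governs the smoothness of conjugations is older, see Rand \cite{R}. Reading off smoothness from the speed of analytic approximation is Bernstein's method \cite{B}. It is familiar in KAM theory from Moser \cite{M} and Zehnder \cite{Z}, and on Cantor sets from P\"oschel \cite{P}. For the slowest stable direction we use the linearizing function of Koenigs \cite{K}. Our contribution is the observation that these tools suffice. We take the computer-assisted facts listed in \S\ref{prelim} as given, as \cite{GJM} does, and prove the rest.

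\section{Preliminaries}\label{prelim}

We work in the setting of \cite[\S 2]{GJM}. Fix a domain $\mathcal D\subset\C^2$ and a domain $D\ni(0,0)$ compactly contained in $\mathcal D\cap\R^2$. The class $\Cons(D)$ consists of the exact symplectic twist diffeomorphisms $F:D\to F(D)\subset\R^2$ which fix the origin, are reversible with respect to $(x,u)\mapsto(x,-u)$, and extend holomorphically to $\mathcal D$. Renormalization is defined on an open subset $\Cons_0(D)$. Parametrized by generating functions, this subset is an analytic Banach manifold of bounded holomorphic maps on $\mathcal D$, see \cite[\S1]{GJ2}. We write $\|\cdot\|$ for the supremum norm on $\mathcal D$, and $|\cdot|$ for Euclidean norms and the associated operator norms.

A map $F\in\Cons_0(D)$ has exactly one orbit of period two, which passes through a point $(p_F,0)$. Its renormalization is
$$
RF=\Lambda_F^{-1}\circ F\circ F\circ\Lambda_F,\qquad
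\Lambda_F(x,u)=(\lambda_Fx+p_F,\ \mu_Fu).
$$
The numbers $p_F$, $\lambda_F<0$, $\mu_F>0$ and the map $RF$ depend analytically on $F$. Put
$$
\psi_0(F)=\Lambda_F,\qquad \psi_1(F)=F\circ\Lambda_F,
$$
and, for a word $w\in\{0,1\}^n$,
$$
\Psi^n_w(F)=\psi_{w_1}(F)\circ\psi_{w_2}(RF)\circ\dots\circ\psi_{w_n}(R^{n-1}F).
$$

The next three statements are the computer-assisted input. They come from the work of Eckmann, Koch and Wittwer \cite{EKW} and of Gaidashev and Johnson \cite{GJ1,GJ2}, and we give them in the normalization in which they are collected in \cite[\S2]{GJM}.

\begin{thm}\label{hyp}
The operator $R$ has a hyperbolic fixed point $F_*\in\Cons_0(D)$. Let $T^s$ be the tangent space at $F_*$ of its local stable manifold $\Wloc$.
\begin{itemize}
\item[1)] There is a $DR(F_*)$-invariant splitting $T^s=\R e\oplus T^{ss}$. The vector $e$ has eigenvalue $\kappa=\lambda_{F_*}=-0.2488\ldots$, and the spectral radius on $T^{ss}$ is at most $\nu$, where $0<\nu<0.126$.
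\item[2)] Let $S_t(x,u)=(x+tx^2,\ u/(1+2tx))$. For some $c_0>0$ the maps
$$
F_t=S_t^{-1}\circ F_*\circ S_t,\qquad |t|\le c_0,
$$
form a smooth curve in $\Wloc$, whose tangent vector at $t=0$ is not in $T^{ss}$.
\end{itemize}
\end{thm}

The hyperplane $T^{ss}$ is the tangent space of the strong stable manifold. In \cite{GJM} the bound $\nu$ appears as a contraction rate on that manifold; the spectral form is the one of \cite{GJ2}.

\begin{lem}\label{disks}
For $F\in\Cons_0(D)$ there are disjoint closed topological disks $B_0(F),B_1(F)\subset D$, depending continuously on $F$, with $(p_F,0)\in B_0(F)$. Their union $B(F)$ satisfies
$$
\psi_i(F)(B(RF))\subset B_i(F),\qquad i=0,1.
$$
\end{lem}

\begin{prop}\label{esti}
There are constants $0.061\le\theta_1<\theta_2\le0.249$ such that
$$
\theta_1^4|v|\le|D\Psi^4_a(F_*)(z)v|\le\theta_2^4|v|
$$
for all $a\in\{0,1\}^4$, $z\in B(F_*)$ and $v\in\R^2$.
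\end{prop}

The {\it universality class} $W^s(F_*)$ is the set of maps $F$ for which all $R^nF$ are defined and $R^nF\to F_*$. The letter $C$ stands for constants which do not depend on the scale $n$, on words, or on points.

\section{The Cantor Set}\label{cantor}

We recall the construction of the Cantor set from \cite{GJ1,GJM}, and carry it out in a complex neighborhood of $B(F_*)$. For a point or a set $K$, let $\Delta(K,r)$ be its open $r$-neighborhood in $\C^2$. Fix any two numbers $\sigma,\tau$ with
\begin{equation}\label{sigmatau}
0<\sigma<\theta_1^4,\qquad \theta_2^4<\tau<1.
\end{equation}

\begin{lem}\label{complex}
There are $r>0$ and a neighborhood $\VV$ of $F_*$ with the following properties. Put $U^i=\Delta(B_i(F_*),2r)$ and $U=U^0\cup U^1$. For all $G,\tilde G\in\VV$:
\begin{itemize}
\item[1)] The maps $\Psi^4_a(G)$, $a\in\{0,1\}^4$, are holomorphic and injective on $U$, and their images are pairwise disjoint subsets of $U$.
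\item[2)] $\sigma|v|\le|D\Psi^4_a(G)(z)v|\le\tau|v|$ for $z\in U$ and $v\in\C^2$.
\item[3)] For $z\in U$, the segment from $\Psi^4_a(G)(z)$ to $\Psi^4_a(\tilde G)(z)$ lies in $U$ and has length at most $C\|G-\tilde G\|$.
\item[4)] $\Delta(B_i(G),r)\subset U^i$ for $i=0,1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $B=B(F_*)$ and $\phi_a=\Psi^4_a(F_*)$. By Lemma \ref{disks}, the $\phi_a$ map the compact set $B$ injectively onto disjoint subsets of $B$. Their derivatives on $B$ are real matrices, so Proposition \ref{esti} holds for complex $v$ as well. By compactness, if $r$ is small, the $\phi_a$ are holomorphic and injective with disjoint images on $\Delta(B,3r)$, and satisfy 2) there with room to spare. In particular,
$$
\phi_a(U)\subset\Delta(B,2\tau r).
$$
For small $r$ the restriction of $\Psi^4_a(G)$ to $\Delta(B,3r)$ depends analytically on $G$ near $F_*$, hence in a Lipschitz way in the $C^1$-norm. So injectivity, disjointness and 2) persist on $U$ when $\VV$ is small. Moreover, we may assume that $\Psi^4_a(G)(z)$ lies in the ball $\Delta(\phi_a(z),2(1-\tau)r)\subset U$ for all $z\in U$ and $G\in\VV$. This completes 1) and gives 3). Finally, 4) follows from the continuity of $B_i(G)$.
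\end{proof}

Suppose that all renormalizations $R^nF$, $n\ge0$, lie in $\VV$. Then the maps $\Psi^{4n}_w(F)$, $w\in\{0,1\}^{4n}$, are injective on $U$, have disjoint images, and satisfy
\begin{equation}\label{der}
\sigma^n|v|\le|D\Psi^{4n}_w(F)(z)v|\le\tau^n|v|,\qquad z\in U.
\end{equation}
Since $B_i(F_*)$ is compact and connected, any two points of $U^i$ are joined in $U^i$ by a path of bounded length. Hence
\begin{equation}\label{diam}
\diam\Psi^{4n}_w(F)(U^i)\le C\tau^n.
\end{equation}

For $F\in W^s(F_*)$, the {\it piece} with address $wi$, where $w\in\{0,1\}^n$ and $i\in\{0,1\}$, is the set $\Psi^n_w(F)(B_i(R^nF))$. By Lemma \ref{disks}, the pieces with addresses of a given length are disjoint, and extending the address gives a smaller piece. Their diameters tend to zero uniformly, by \eqref{diam} applied to a deep renormalization of $F$. Thus every $w\in\{0,1\}^\infty$ determines a point $\pi_F(w)$, the intersection of the pieces addressed by its initial words. The map $\pi_F$ is a homeomorphism onto a Cantor set $\OO_F$, and
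\begin{equation}\label{shift}
\pi_F(iw)=\psi_i(F)(\pi_{RF}(w)).
\end{equation}
We identify $w$ with the dyadic integer $\sum_{k\ge1}w_k2^{k-1}$.

\begin{lem}\label{adding}
For $F\in W^s(F_*)$ we have $F(\pi_F(w))=\pi_F(w+1)$.
\end{lem}

\begin{proof}
We have $F\circ\psi_0(F)=\psi_1(F)$ and $F\circ\psi_1(F)=\psi_0(F)\circ RF$. By \eqref{shift}, the first identity proves the claim if $w_1=0$. If $w_1=1$, the second reduces it to the claim for $RF$ and the shifted sequence. This covers every $w$ that contains a $0$, and the remaining sequence follows by continuity.
\end{proof}

\section{Rigidity}\label{rigidity}

Let $K\subset\R^2$ be compact and $0<\alpha<1$. A map $h:K\to\R^2$ is $C^{1+\alpha}$ if there are real matrices $Dh(x)$, $x\in K$, such that
\begin{equation}\label{whitney}
\begin{aligned}
|h(y)-h(x)-Dh(x)(y-x)|&\le C|y-x|^{1+\alpha},\\
|Dh(y)-Dh(x)|&\le C|y-x|^{\alpha}
\end{aligned}
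\end{equation}
for all $x,y\in K$. This is Whitney's definition, and it implies the one in \cite{GJM}. The property is local and is preserved by composition. A {\it $C^{1+\alpha}$-diffeomorphism} is a bijection which is $C^{1+\alpha}$ together with its inverse. The numerical bounds of \S\ref{prelim} give
$$
\alpha_0:=\frac{\ln(\theta_2\nu)}{\ln\theta_1}-1>0.237.
$$

\begin{thm}[Gaidashev, Johnson, Martens]\label{rigthm}
Let $F\in W^s(F_*)$. The conjugation
$$
\pi_{F_*}\circ\pi_F^{-1}:\OO_F\to\OO_{F_*}
$$
is a $C^{1+\alpha}$-diffeomorphism for every H\"older exponent $\alpha\in(0,1)$ with $\alpha<\alpha_0$.
\end{thm}

Fix such an $\alpha$. The inequality $\alpha<\alpha_0$ means $\theta_2\nu<\theta_1^{1+\alpha}$. So we can choose $\sigma,\tau$ as in \eqref{sigmatau} and $\rho\in(\nu,|\kappa|)$ with
\begin{equation}\label{choice}
\tau\rho^4\le\sigma^{1+\alpha}.
\end{equation}
Let $r$, $U$ and $\VV$ be given by Lemma \ref{complex}.

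In general $R^nF$ approaches $F_*$ only at the rate $|\kappa|^n$, which is too slow. The first two Lemmas replace $F_*$ by a map $F_t$ which has the same Cantor set up to a change of coordinates, and whose orbit is approached at the rate $\rho^n$. Proposition \ref{core} then turns this rate into smoothness.

\begin{lem}\label{shadow}
For every $F\in W^s(F_*)$ there are $N\ge0$ and $|t|\le c_0$ such that, for all $n\ge0$, the maps $R^{N+n}F$ and $R^nF_t$ lie in $\VV$ and
$$
\|R^{N+n}F-R^nF_t\|\le C\rho^n.
$$
\end{lem}

This is an instance of the strong stable foliation, see \cite{HPS}. Here Koenigs' series gives it directly.

\begin{proof}
Use $T^s=\R e\oplus T^{ss}$ as a chart on the analytic manifold $\Wloc$, with coordinates $(\ell,y)$ and with $F_*$ at the origin. Then $DR(0)=\kappa\oplus A$. Give $T^{ss}$ an equivalent norm in which $A$ has norm less than $\rho$, and give $T^s$ the maximum norm. Choose $\beta$ with $|\kappa|<\beta<|\kappa|^{1/2}$. On a small ball around the origin $DR$ has norm at most $\beta$. The function $g=\ell\circ R-\kappa\ell$ vanishes to second order at the origin, so on this ball $g\circ R^n$ has $C^1$-norm $O(\beta^{2n})$. Therefore
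$$
\xi=\ell+\sum_{n\ge0}\kappa^{-n-1}\,g\circ R^n
$$
is a $C^1$ function. It satisfies $\xi\circ R=\kappa\xi$ and $D\xi(0)=\ell$.

In the coordinates $(\xi,y)$ we have $R(\xi,y)=(\kappa\xi,Y(\xi,y))$ with $\partial_yY(0,0)=A$. Take a ball $\WW\subset\VV$ in these coordinates, so small that it is forward invariant and $\partial_yY$ has norm at most $\rho$ on it. If two points of $\WW$ have the same $\xi$, then so do their images, and their distance shrinks by the factor $\rho$.

By Theorem \ref{hyp}(2), $t\mapsto\xi(F_t)$ has nonzero derivative at $t=0$, so it takes all small values with $F_t\in\WW$. For large $N$ we therefore have $R^NF\in\WW$ and $\xi(R^NF)=\xi(F_t)$ for some $F_t\in\WW$.
\end{proof}

\begin{lem}\label{family}
For $|t|\le c_0$ we have $S_t\circ\pi_{F_t}=\pi_{F_*}$.
\end{lem}

\begin{proof}
The affine map $\Psi^n_{0\dots0}(F_t)$ conjugates $R^nF_t$ to $F_t^{2^n}$. Hence the point
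$$
q_n(t)=\Psi^n_{0\dots0}(F_t)(p_{R^nF_t},0)
$$
is fixed by $F_t^{2^{n+1}}$, and $t\mapsto S_t(q_n(t))$ is a continuous path of fixed points of $F_*^{2^{n+1}}$. Since $F_*$ has only one orbit of period two, $(p_{F_*},0)$ is an isolated fixed point of $F_*^2$. So $q_n(0)$ is an isolated fixed point of $F_*^{2^{n+1}}$, and the path is constant: $S_t(q_n(t))=q_n(0)$.

The point $q_n(t)$ lies in the piece of $F_t$ with address $0^{n+1}$. Letting $n\to\infty$ gives $S_t(\pi_{F_t}(w))=\pi_{F_*}(w)$ for $w=0$. By Lemma \ref{adding} the same holds for $w=1,2,3,\dots$, and these are dense in $\{0,1\}^\infty$.
\end{proof}

\begin{prop}\label{core}
Suppose that $F,\tilde F\in W^s(F_*)$ have all their renormalizations $R^nF$, $R^n\tilde F$, $n\ge0$, in $\VV$, and that $\|R^nF-R^n\tilde F\|\le C\rho^n$. Then $h=\pi_{\tilde F}\circ\pi_F^{-1}$ is a $C^{1+\alpha}$-diffeomorphism.
\end{prop}

\begin{proof}
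For $w\in\{0,1\}^{4n}$ abbreviate $\Psi_w=\Psi^{4n}_w(F)$ and $\tilde\Psi_w=\Psi^{4n}_w(\tilde F)$. Let $U_n$ be the disjoint union of the open sets $\Psi_w(U)$, and define a holomorphic map $h_n:U_n\to\C^2$ by
$$
h_n=\tilde\Psi_w\circ\Psi_w^{-1}\quad\text{on }\Psi_w(U).
$$
Then $U_{n+1}\subset U_n$, $h_0=\id$, and $h_n$ is real at real points near $\OO_F$.

Let $x\in\OO_F$, say $x=\Psi_w(x')$ with $x'\in B_i(R^{4n}F)$. Both $h_n(x)$ and $h(x)$ lie in $\tilde\Psi_w(U^i)$, so $h_n(x)\to h(x)$ by \eqref{diam}. Furthermore $\Delta(x',r)\subset U$, by Lemma \ref{complex}(4). By \eqref{der}, a segment from $x$ of length less than $r\sigma^n$ lifts under $\Psi_w$ to a path from $x'$ of length less than $r$, which cannot leave this ball. Hence
\begin{equation}\label{width}
\Delta(\OO_F,r\sigma^n)\subset U_n.
\end{equation}

A point of $U_{n+1}$ has the form $z=\Psi_w(\phi(z'))$, where $z'\in U$, $w\in\{0,1\}^{4n}$ and $\phi=\Psi^4_a(R^{4n}F)$ for some $a\in\{0,1\}^4$. With $\tilde\phi=\Psi^4_a(R^{4n}\tilde F)$ we have
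$$
h_{n+1}(z)-h_n(z)=\tilde\Psi_w(\tilde\phi(z'))-\tilde\Psi_w(\phi(z')).
$$
By Lemma \ref{complex}(3), the points $\tilde\phi(z')$ and $\phi(z')$ are joined in $U$ by a segment of length at most $C\rho^{4n}$. So \eqref{der} and \eqref{choice} give
\begin{equation}\label{size}
|h_{n+1}-h_n|\le C\tau^n\rho^{4n}\le C\sigma^{(1+\alpha)n}\quad\text{on }U_{n+1}.
\end{equation}

By \eqref{width} and \eqref{size}, Lemma \ref{bernstein} applies to the maps $h_{n+1}-h_n$, with $r\sigma$ in place of $r$. It shows that $h=\id+\sum_{n\ge0}(h_{n+1}-h_n)$ is $C^{1+\alpha}$ on $\OO_F$. The hypotheses are symmetric in $F$ and $\tilde F$, so $h^{-1}$ is $C^{1+\alpha}$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigthm}]
Take $N$ and $t$ from Lemma \ref{shadow}. By Lemma \ref{family},
$$
\hat h:=\pi_{F_*}\circ\pi_{R^NF}^{-1}=S_t\circ\big(\pi_{F_t}\circ\pi_{R^NF}^{-1}\big),
$$
and this is a $C^{1+\alpha}$-diffeomorphism by Proposition \ref{core}. By \eqref{shift}, $\OO_F$ is the disjoint union of the compact sets $\Psi^N_w(F)(\OO_{R^NF})$, $w\in\{0,1\}^N$, and on each of them
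$$
\pi_{F_*}\circ\pi_F^{-1}=\Psi^N_w(F_*)\circ\hat h\circ\Psi^N_w(F)^{-1}.
$$
The two outer maps are analytic diffeomorphisms, and the Theorem follows.
\end{proof}

\begin{rem}
In \cite{GL} the theorem is quoted in the form that the conjugation extends to a $C^{1+\alpha}$-diffeomorphism between neighborhoods of the Cantor sets. This follows as well. Both $\psi_0(G)$ and $\psi_1(G)$ have constant Jacobian $J(G)=\lambda_G\mu_G$. So in Proposition \ref{core}
$$
\det Dh=\lim_{n\to\infty}\det Dh_n=\prod_{k\ge0}\frac{J(R^k\tilde F)}{J(R^kF)}\ne0,
$$
the factors being $1+O(\rho^k)$. Thus the conjugation in Theorem \ref{rigthm} has invertible derivative. Its Whitney extension \cite[Ch.~VI]{S} is injective on $\OO_F$ and a local diffeomorphism at each point of $\OO_F$, hence a diffeomorphism on a neighborhood.
\end{rem}

\section{Appendix}

We include the proof of the version of Bernstein's classical argument that was used above.

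\begin{lem}\label{bernstein}
Let $K\subset\R^2$ be compact, $r>0$, and $\sigma,\alpha\in(0,1)$. Suppose that the maps $f_n:\Delta(K,r\sigma^n)\to\C^2$, $n\ge0$, are holomorphic, real at real points near $K$, and satisfy $|f_n|\le C\sigma^{(1+\alpha)n}$. Then $f=\sum f_n$ is $C^{1+\alpha}$ on $K$, with $Df=\sum Df_n$.
\end{lem}

\begin{proof}
Cauchy's inequalities give
\begin{equation}\label{cauchy}
|D^kf_n|\le C\sigma^{(1+\alpha-k)n}\quad\text{on }\Delta(K,r\sigma^n/2),\qquad k=0,1,2.
\end{equation}
In particular both series converge on $K$. For distinct $x,y\in K$ put $\delta=|y-x|$ and
$$
e_n=|f_n(y)-f_n(x)-Df_n(x)(y-x)|+\delta\,|Df_n(y)-Df_n(x)|.
$$
If $r\sigma^n>2\delta$, then \eqref{cauchy} with $k=2$ holds along the segment from $x$ to $y$, and $e_n\le C\delta^2\sigma^{(\alpha-1)n}$. If $r\sigma^n\le2\delta$, then \eqref{cauchy} with $k=0,1$ at the points $x$ and $y$ gives $e_n\le C\delta\sigma^{\alpha n}$. Summing the two geometric series,
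$$
\sum_{n\ge0}e_n\le C\delta^2\cdot\delta^{\alpha-1}+C\delta\cdot\delta^{\alpha}\le C\delta^{1+\alpha}.
$$
This proves both inequalities in \eqref{whitney}.
\end{proof}

\end{document}
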